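\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title{Rigidity and flexibility of Hamiltonian dynamics\\ after the breakdown of a normally hyperbolic invariant manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the invariant set that replaces a normally hyperbolic invariant manifold of a symplectic map when the rate conditions are lost and only a covering relation remains. With one hyperbolic degree of freedom, we show that this set still satisfies the Arnold conjecture, the nondegenerate Conley conjecture and a Poincar\'e--Birkhoff theorem, and that its dynamics can approximate only symplectic diffeomorphisms. The perturbation may be large, and the assumptions are inequalities on the values of the map. With two or more hyperbolic degrees of freedom this rigidity disappears. The surviving dynamics can then approximate every diffeomorphism isotopic to the identity, and it may have no fixed points.
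\end{abstract}

\section{Introduction}

This paper is about the dynamics that remains when a normally hyperbolic invariant manifold (NHIM) of a symplectic map is destroyed.

An invariant manifold $\Lambda$ is normally hyperbolic if the normal directions are expanded or contracted more strongly than the tangent ones. These rate conditions make $\Lambda$ persist \cite{Fen,HPS}, and by Ma\~n\'e's theorem \cite{Mane} they are necessary for $C^1$ persistence. A NHIM of a symplectic map is a symplectic manifold, so the theorems of Hamiltonian dynamics apply to the map induced on it. Much of its usefulness in mechanics comes from this fact. Under larger perturbations the rate conditions fail and the manifold can break down, as has been observed in Hamiltonian systems in \cite{GDJ,TTK}.

The topology of what is left has been studied by several authors. Floer \cite{Fl90} proved that $\Lambda$ continues to an invariant set whose cohomology contains that of $\Lambda$. Capi\'nski and Kubica \cite{CK} replaced smallness of the perturbation by a covering relation on a block $D$ around $\Lambda$, and proved that the invariant set in $D$ projects onto $\Lambda$. Sp\'olnik and Capi\'nski \cite{SC} recently obtained Floer's conclusion from the same covering relation. These theorems do not use a symplectic structure, and they cannot detect its consequences. When $\Lambda$ is a torus, for instance, their assumptions do not force a single periodic orbit.

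We ask whether the \emph{Hamiltonian dynamics} on $\Lambda$ survives as well. The answer depends on the number $k$ of hyperbolic degrees of freedom.

For $k=1$ it does. We show that a Hamiltonian map which satisfies a covering relation can be replaced by a globally defined map, linear and hyperbolic at infinity, all of whose bounded orbits are orbits of the original map in $D$. From this we obtain in $D$ the Arnold bounds on the number of fixed points, periodic orbits of all large prime periods and, for twist maps, all rotation vectors. We also prove that a diffeomorphism of $\Lambda$ which can be approximated by the surviving dynamics is symplectic. No NHIM has to be present, and there are no conditions on derivatives.

For $k\ge2$ it does not. Under the same assumptions every diffeomorphism of $\Lambda$ isotopic to the identity can be approximated. This flexibility appears already for $k=1$ if the covering relation is weakened to continuation of isolated invariant sets. Covering relations therefore carry symplectic information which continuation loses.

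The closest fixed point theorems that we know assume control of a Hamiltonian vector field, or of the map at infinity. They include the theorems of Conley and Zehnder \cite{CZ}, the Poincar\'e--Birkhoff theorems for flows of \cite{FU,FGS}, the second of which couples twist with lower and upper solutions, and the work of G\"urel \cite{Gu} on maps that are hyperbolic at infinity. In our setting the map may behave arbitrarily outside $D$, and the difficulty is to show that the fixed points lie inside. Buhovsky and Opshtein \cite{BO} found a similar threshold, between codimensions two and four, for the action of symplectic homeomorphisms on smooth symplectic submanifolds.

We use Floer theory only through published theorems on closed manifolds. The reduction to them combines covering spaces of planar domains with a variant of Kirby's torus trick \cite{Kir}. The proof that limits are symplectic follows the philosophy of Gromov's alternative \cite[3.4.4]{Gr}. The flexible examples rest on a zigzag of the kind familiar from the $h$-principle for Lagrangian immersions \cite{Gr}.

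In section \ref{s:pre} we fix notation and quote the results we need. The theorems are stated in section \ref{s:main} and illustrated in section \ref{s:ex}. Section \ref{s:unfold} contains the main construction for $k=1$, from which Theorems \ref{t:model}, \ref{t:arnold} and \ref{t:twist} are derived in sections \ref{s:model}--\ref{s:twist}. Section \ref{s:branch} introduces the relations used to prove Theorems \ref{t:rigid} and \ref{t:flex} in sections \ref{s:rigid} and \ref{s:flex}. Section \ref{s:nhim} shows that our assumptions hold near a NHIM.

\section{Preliminaries}\label{s:pre}

\subsection{Notations}

Manifolds are smooth, connected and without boundary. Hamiltonian vector fields are defined by $\iota_{X_H}\Omega=dH$. A \emph{Hamiltonian isotopy} starts at the identity and is generated by a smooth compactly supported Hamiltonian. We write $\Ham(M)$ for the group of endpoints of such isotopies.

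Throughout, $(\Lambda,\omega)$ is a symplectic manifold of dimension $2m\geq2$, and
\[
E_k=\Lambda\times\R^k\times\R^k\ni(\theta,x,y),\qquad \Omega=\omega+\sum dx_i\wedge dy_i,\qquad \pi(\theta,x,y)=\theta .
\]
We put $E=E_1$. A map of $\R^{2k}$ also acts on $E_k$, as the identity on $\Lambda$. An example is
$h_\lambda(x,y)=(\lambda x,y/\lambda)$. For $r>0$ let
\[
R^u=\{|y|\le r\},\qquad R^s=\{|x|\le r\},\qquad D=D(r)=R^u\cap R^s,
\]
\[
D^-=D\cap\{|x|=r\},\qquad D^+=D\cap\{|y|=r\}.
\]
The maximal invariant set of $f$ in $D$ is $\Inv(D,f)$. We call a full orbit \emph{bounded} if its $(x,y)$ coordinates are bounded.

We shall use isotopy extension in the following standard form.

\begin{lemma}\label{l:ext}
Let $X\subset E_k$ be closed. Let $e_t$, $t\in[0,1]$, be a smooth family of symplectic embeddings of a neighbourhood of $X$ into $E_k$, with $e_0=\id$ on $X$. Suppose that $e_t^*(\iota_{\dot e_t}\Omega)=dH_t$, where all $H_t$ vanish outside a compact set $C\subset E_k$. Then some Hamiltonian isotopy agrees with $e_t$ on $X$.
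\end{lemma}

\begin{proof}
Multiply $H_t$ by a cutoff which has compact support in the neighbourhood and equals $1$ near $X\cap C$. Push the product forward by $e_t$ and extend it by zero.
\end{proof}

\subsection{Periodic orbits on closed symplectic manifolds}

Let $H$ be a one-periodic Hamiltonian on a closed symplectic manifold $M$ of dimension $2d$. In this subsection an orbit means a one-periodic orbit. We call $M$ \emph{aspherical} if the symplectic form and $c_1$ vanish on $\pi_2(M)$. We need four known facts, of which the last three are for aspherical $M$.

\begin{enumerate}
\item[(F1)] If all orbits are nondegenerate, then there are at least $\dim H_*(M;\mathbb Q)$ of them \cite{FO,LT}.

\item[(F2)] If all orbits are nondegenerate, then at least $\dim H_{d+j}(M;\Z_2)$ of the contractible ones have Conley--Zehnder index $\mu=j$ \cite{Fl89,SZ}.

\item[(F3)] Consider a nondegenerate contractible orbit with linearized return map $A$ and mean index $\Delta$. Its $n$-th iterate has mean index $n\Delta$. The sign of $\det(I-A)$ is $(-1)^{d-\mu}$. The difference $\mu-\Delta$ depends only on the symplectic conjugacy class of $A$, is additive under direct sums, vanishes for hyperbolic $A$, and satisfies $|\mu-\Delta|<d$. See \cite[section 3]{SZ}.

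\item[(F4)] For $0\ne a\in H_*(M;\Z_2)$ there is a spectral invariant $c(a,H)$, which is the action of a contractible orbit. It satisfies $|c(a,H)-c(a,K)|\le\sup|H-K|$. For $C^2$ small autonomous $H$ it is the usual minimax value of $H$ on $a$. If $H$ has finitely many orbits, $u$ is a cohomology class of positive degree and $u\cap a\neq0$, then $c(u\cap a,H)<c(a,H)$. See \cite{Sch} and \cite{GG}.
\end{enumerate}

We write $\mathrm{cl}(\Lambda)$ for the largest number of classes of positive degree in $H^*(\Lambda;\Z_2)$ whose product is nonzero.

\section{Main results}\label{s:main}

Fix a symplectomorphism $\varphi$ of $\Lambda$ and let $f_0=\varphi\times h_2$. A \emph{Hamiltonian perturbation} of $f_0$ is a map $\psi\circ f_0$ with $\psi\in\Ham(E_k)$. No smallness is implied.

\begin{definition}\label{d:cov}
A Hamiltonian perturbation $f$ of $f_0$ is a \emph{Hamiltonian covering} of $D$ if at least one of the following conditions holds.
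\begin{enumerate}
\item[(C1)] There is a Hamiltonian isotopy $\psi_\alpha$ such that the maps $f_\alpha=\psi_\alpha\circ f_0$ satisfy $f_1=f$ and
\[
f_\alpha(D^-)\cap D=\emptyset,\qquad f_\alpha(D)\cap D^+=\emptyset\qquad\text{for all }\alpha\in[0,1].
\]
\item[(C2)] Writing $f(\theta,x,y)=(\theta',x',y')$, we have on $D$
\begin{equation}\label{e:ineq}
|x|=r\ \Longrightarrow\ |x'|>r,\qquad\qquad |x'|\le r\ \Longrightarrow\ |y'|<r,
\end{equation}
and $x'$ is homotopic to $x$ as a map $D^-\to\R^k\setminus\{0\}$.
\end{enumerate}
\end{definition}

\begin{remark}
For closed $\Lambda$, either condition implies the covering relation $D\overset{f}{\Longrightarrow}D$ of \cite{CK}. Condition (C1) is the assumption of the continuation theorem of \cite{CK}, for a Hamiltonian family starting at $f_0$. Condition (C2) concerns a single map. For $k=1$ its last clause says that $x'$ has the sign of $x$ on $D^-$, so that (C2) consists of inequalities of the kind verified by interval arithmetic in \cite{CK}.
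\end{remark}

\subsection{One hyperbolic degree of freedom}

Our first theorem converts a covering into a global object.

\begin{theorem}\label{t:model}
Let $k=1$ and let $f$ be a Hamiltonian covering of $D$. There are a Hamiltonian perturbation $g$ of $f_0$ and a time-$T$ map $\Phi$, $T>0$, of a Hamiltonian on $\R^2$ equal to $xy$ outside a compact set, with the following property. Every bounded orbit of $G=\Phi\circ g$ lies in $D$, and $G=f$ in a neighbourhood of it.
\end{theorem}

We prove this in section \ref{s:model}. The next two theorems are its consequences for periodic orbits.

\begin{theorem}\label{t:arnold}
Let $k=1$, let $\Lambda$ be closed and $\varphi=\id$, and let $f$ be a Hamiltonian covering of $D$.
\begin{enumerate}
\item[(i)] The map $f$ has a fixed point in $D$. If all its fixed points in $D$ are nondegenerate, there are at least $\dim H_*(\Lambda;\mathbb Q)$ of them.
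\item[(ii)] If $\Lambda$ is aspherical, then $f$ has at least $\mathrm{cl}(\Lambda)+1$ fixed points in $D$.
\item[(iii)] If $\Lambda$ is aspherical and all fixed points in $D$ are nondegenerate, then $\Inv(D,f)$ contains an orbit of minimal period $n$ for every large prime $n$.
\end{enumerate}
\end{theorem}

The proof is in section \ref{s:arnold}. The theorem also covers every $\varphi\in\Ham(\Lambda)$, since on $D$ such a $\varphi$ can be absorbed into $\psi$.

Next let $\Lambda=\T^m\times\R^m$ with $\T=\R/\Z$, and let $\varphi(q,p)=(q+Ap,p)$, where $A$ is symmetric and invertible, possibly indefinite. Lifting $\psi$ along its isotopy gives a lift of $f$, and hence a displacement $q'-q\in\R^m$. The \emph{rotation vector} of an invariant probability measure is the mean of this displacement.

\begin{theorem}\label{t:twist}
In this setting let $k=1$ and let $f$ be a Hamiltonian covering of $D$. For all $n\ge1$ and $\ell\in\Z^m$, the map $f^n$ has at least $m+1$ fixed points in $\Inv(D,f)$ with total displacement $\ell$. Every vector of $\R^m$ is the rotation vector of a compactly supported invariant measure on $\Inv(D,f)$.
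\end{theorem}

This is proved in section \ref{s:twist}.

\subsection{Which dynamics can survive}

In this subsection $\Lambda$ is closed and $\varphi=\id$.

\begin{definition}
A diffeomorphism $\eta$ of $\Lambda$ is \emph{$k$-realizable} if for every $\varepsilon>0$ there are $r>0$ and a Hamiltonian covering $f$ of $D(r)\subset E_k$ such that
\begin{equation}\label{e:shadow}
\mathrm{dist}\bigl(\pi f(v),\eta(\pi v)\bigr)<\varepsilon
\end{equation}
whenever $v$ and $f(v)$ lie in $D(r)$.
\end{definition}

By \cite{CK} the set $\Inv(D,f)$ projects onto $\Lambda$, so (\ref{e:shadow}) describes the surviving dynamics over every point of $\Lambda$. Hamiltonian diffeomorphisms are clearly realizable for all $k$.

\begin{theorem}\label{t:rigid}
Every $1$-realizable diffeomorphism is symplectic.
\end{theorem}

\begin{theorem}\label{t:flex}
Let $\eta$ be any diffeomorphism of $\Lambda$ isotopic to the identity, and let $\varepsilon>0$.
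\begin{enumerate}
\item[(i)] For $k\ge2$ the map $\eta$ is $k$-realizable. Any sufficiently small $r$ can be used, and $f$ can be chosen to satisfy both (C1) and (C2).
\item[(ii)] For $k=1$ there are a Hamiltonian isotopy $\psi_\alpha$ and a compact isolated invariant set $\mathcal S\subset[0,1]\times E$ of the map $(\alpha,v)\mapsto(\alpha,\psi_\alpha f_0(v))$ such that $\mathcal S_0=\Lambda\times\{0\}$ and $f=\psi_1f_0$ satisfies (\ref{e:shadow}) on $\mathcal S_1$. Here $\mathcal S_\alpha$ is the slice of $\mathcal S$ at $\alpha$.
\end{enumerate}
\end{theorem}

The proofs occupy sections \ref{s:branch}--\ref{s:flex}. Applied to product maps, Theorem \ref{t:rigid} gives the Eliashberg--Gromov theorem for uniform limits of Hamiltonian diffeomorphisms.

\subsection{The link with normal hyperbolicity}

A closed invariant manifold $\Lambda$ of a diffeomorphism $F$ of $M$ is a NHIM if there are an invariant splitting $T_\Lambda M=T\Lambda\oplus E^u\oplus E^s$ and constants $C>0$, $0<\lambda<\mu^{-1}<1$ such that for $n\geq0$
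\[
\|dF^{-n}|_{E^u}\|\le C\lambda^n,\qquad \|dF^n|_{E^s}\|\le C\lambda^n,\qquad \|dF^{\pm n}|_{T\Lambda}\|\le C\mu^n .
\]

\begin{lemma}\label{l:nhim}
Let $\Lambda$ be a smooth closed NHIM of codimension two for a symplectomorphism $F$, and suppose that $dF$ preserves an orientation of $E^u$. Then a neighbourhood of $\Lambda$ is symplectomorphic to one of $\Lambda\times\{0\}$ in $E$, in such a way that for small $r$ the map $F$ agrees on $D(r)$ with a Hamiltonian covering. It satisfies (C2), with $\varphi=F|_\Lambda$.
\end{lemma}

See section \ref{s:nhim} for the proof. By Lemma \ref{l:ext}, Theorem \ref{t:model} then applies to every Hamiltonian deformation of $F|_D$ within this neighbourhood whose final map satisfies (C2).

\begin{remark}
We do not know whether nondegeneracy can be dropped from Theorem \ref{t:arnold}(iii). Nor do we know whether, for $k=1$, the family in (C1) may be replaced by an arbitrary continuous homotopy.
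\end{remark}

\section{Examples of application}\label{s:ex}

Let $\Lambda=\T^{2m}$ and $\varphi=\id$. The fixed point index of a covering map in $D$ is zero. For $k=1$, Theorem \ref{t:arnold} nevertheless gives $2m+1$ fixed points in $D$. If all fixed points in $D$ are nondegenerate, it gives $4^m$ of them and infinitely many periodic orbits.

For $k\ge2$, apply Theorem \ref{t:flex} to a translation of infinite order. We obtain a Hamiltonian family which starts at $\id\times h_2$ and satisfies the covering relation throughout. Its last map has no fixed point in $D$, and in fact no periodic orbit in $D$ up to any prescribed period. The assumption $k=1$ in Theorems \ref{t:model} and \ref{t:arnold} is therefore sharp.

Recurrence can be lost too. Let $\Lambda$ be any closed symplectic manifold and let $O\subset\Lambda$ be a small open ball. Take for $\eta$ the time-one map of the gradient flow of a Morse function whose critical points all lie in $O$. For small $\varepsilon$, all periodic $2\varepsilon$-pseudo-orbits of $\eta$ lie in $O$. Thus for $k\ge2$ there is a Hamiltonian covering whose invariant set projects onto $\Lambda$, while all its recurrent points lie over $O$. On a closed symplectic NHIM the recurrent points are dense.

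\section{Unfolding a covering}\label{s:unfold}

In this section and the next $k=1$. Rescaling $(x,y)$ and $\omega$, we assume that $r=1$. Our aim is to remove from $f$ all returns of $R^u$ to $R^s$ that do not take place within $D$.

\begin{proposition}\label{p:clean}
For every Hamiltonian covering $f$ there is a Hamiltonian perturbation $g$ of $f_0$ such that
\begin{equation}\label{e:clean}
v\in R^u,\ \ g(v)\in R^s\quad\Longrightarrow\quad v\in D,\ \ g(v)=f(v)\in D .
\end{equation}
\end{proposition}

We need two lemmas. Put
\[
U=\R^2\setminus\bigl([-1,1]\times\{\pm1\}\bigr),\qquad Q=[-1,1]\times(-1,1),\qquad V=Q\cup\{|x|>1\},
\]
so that $E\setminus D^+=\Lambda\times U$. For $\frac12\le b<1$ let $S_b=\R\times[-b,b]$, and let $X=\Lambda\times S_{1/2}$. Let $\pr:\widetilde U\to U$ be the universal covering, with the pulled back area form. The surface $\widetilde U$ is a plane. Each lift $\widetilde Q$ of $Q$ is a properly embedded strip, which divides $\widetilde U$ into a left and a right side. This separation is what is special to $k=1$.

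\begin{lemma}\label{l:planar}
Let $T\subset\widetilde U$ be one of the following sets:
\begin{enumerate}
\item[(a)] a lift of the cross $Q\cup S_b$;
\item[(b)] the union of a lift $\widetilde Q$ of $Q$, a lift of $S_b\cap\{x\le-R\}$ to its left, and a lift of $S_b\cap\{x\ge R\}$ to its right, where $R>1$.
\end{enumerate}
For every compact $K\subset\widetilde U$ there is a diffeomorphism $j:\widetilde U\to V$ which equals $\pr$ near $T$ and preserves area near $K\cup T$. In particular,
\begin{equation}\label{e:j}
j(z)\in\{|x|\le1\}\quad\Longrightarrow\quad j(z)=\pr(z)\in Q .
\end{equation}
\end{lemma}

\begin{proof}
In both $\widetilde U$ and $V$, the closure of each side of the central strip is a closed half-plane, and it contains one properly embedded half-strip of $T$ or of $\pr(T)$. Proper lines and rays in a plane are unknotted, and collars are unique. Hence there is an orientation preserving diffeomorphism $j_0:\widetilde U\to V$ equal to $\pr$ near $T$.

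Let $\sigma=dx\wedge dy$, and let $\sigma'$ be the image under $j_0$ of the area form of $\widetilde U$. These forms agree near $\pr(T)$. Interpolating with a cutoff, we get an area form $\sigma''$ which equals $\sigma'$ near $j_0(K)$, such that $\sigma''-\sigma$ has compact support in $V\setminus\pr(T)$. Every component of $V\setminus\pr(T)$ has infinite area. We can therefore change $\sigma''$ far from $j_0(K)$ so that $\sigma''-\sigma$ has integral zero on each component. Moser's argument gives a diffeomorphism $\chi$, compactly supported in $V\setminus\pr(T)$, with $\chi^*\sigma=\sigma''$. Take $j=\chi\circ j_0$. Property (\ref{e:j}) holds because $j$ is injective and $V\cap\{|x|\le1\}=Q$.
\end{proof}

The second lemma deals with a strip that may be knotted. We do not try to unknot it. We cancel the knot with an inverse copy placed far away.

\begin{lemma}\label{l:torus}
Let $b>\frac12$, and let $e:\Lambda\times S_b\to E$ be a symplectic embedding equal to the inclusion outside a compact set. There are $L>1$ and $\Psi\in\Ham(E)$ such that
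\[
\Psi=e\ \text{ on }X\cap\{x\le L\},\qquad \Psi(X\cap\{x\ge L\})\subset\{x\ge L\}.
\]
\end{lemma}

\begin{proof}
Let $\tau_s(x,y)=(x+s,y)$, which is the flow of the Hamiltonian $y$. For any symplectic embedding $\kappa$, the family $\kappa_s=\tau_{-s}\kappa\tau_s$ satisfies
\begin{equation}\label{e:conj}
\kappa_s^*(\iota_{\dot\kappa_s}\Omega)=d(y-y\circ\kappa_s).
\end{equation}
The primitive vanishes wherever $\kappa_s$ is the identity.

Choose $R>1$ so that the compact set in the statement and its image lie in $\Lambda\times(-R,R)^2$. With $N=8R$, the map
\[
P(x,y)=\sqrt{N(x+R+1)/\pi}\,\bigl(\cos(2\pi y/N),\ \sin(2\pi y/N)\bigr)
\]
is an area preserving covering of $\R^2\setminus\{0\}$ by $\{x>-R-1\}$. It is injective on $\{|y|\le R\}$, and it takes $S_{1/2}$ and $S_b$ to convex sectors around the positive $x$-axis. Define $e'=PeP^{-1}$ over the wider sector. Extend it by the identity over the disc $P(\{x<-R\})\cup\{0\}$. The extension is still an embedding.

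Let $\Gamma$ be the closed $\epsilon$-neighbourhood of the narrower sector. For small $\epsilon$, the map $e'$ is defined over the $2\epsilon$-neighbourhood, and both neighbourhoods are mapped into themselves by $\tau_s$ for $s\geq0$. The embeddings $\tau_{-s}e'\tau_s$ equal the inclusion outside a fixed compact set, and everywhere when $s$ is large. By (\ref{e:conj}) and Lemma \ref{l:ext}, some $\psi\in\Ham(E)$ equals $e'$ on $\Lambda\times\Gamma$.

In particular, $\psi$ is the identity over a disc around the origin. It therefore lifts through $P$ to a symplectomorphism $\widetilde\psi$ which is the identity for $x$ close to $-R-1$. By uniqueness of lifts, $\widetilde\psi=e$ on $X$. For large $x$ the map $\widetilde\psi$ is a deck transformation fixing points of $X$, so it is the identity. Thus $\widetilde\psi$ extends to a symplectomorphism of $E$ which equals $e$ on $X$ and is supported in a band $\{|x|<L\}$. If $\Lambda$ is not compact, it is also the identity for $\theta$ outside a compact set.

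Now consider
\[
\Psi_s=(\tau_s\widetilde\psi^{-1}\tau_{-s})\circ\widetilde\psi,\qquad 0\le s\le3L .
\]
We have $\Psi_0=\id$. By (\ref{e:conj}), the restriction of this family to $\{|y|<1\}$ satisfies the assumptions of Lemma \ref{l:ext}. So some $\Psi\in\Ham(E)$ equals $\Psi_{3L}$ on $X$. For $s=3L$ the map in parentheses is supported in $\{x>2L\}$, which gives both claims.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:clean}]
\emph{Step 1: from (C1) to (C2).} Let $T$ be as in Lemma \ref{l:planar}(a). The set $f_0(D)$ lies in $X$, so it has a lift in $\Lambda\times T$. Near $f_0(D)$ all the maps $\psi_\alpha$ take values in $\Lambda\times U$. They lift to symplectic embeddings $\widetilde\psi_\alpha$ into $\Lambda\times\widetilde U$, starting from this lift. All the sets $\widetilde\psi_\alpha(f_0(D))$ lie in $\Lambda\times(K\cup T)$ for one compact $K$.

Let $j$ be given by Lemma \ref{l:planar}, and put $e_\alpha=j\circ\widetilde\psi_\alpha$. Locally $e_\alpha$ is $\psi_\alpha$ followed by a symplectomorphism independent of $\alpha$. So Lemma \ref{l:ext} applies, with the primitives $H_\alpha\circ\psi_\alpha$, where $H_\alpha$ generates $\psi_\alpha$. We get Hamiltonian perturbations $f'_\alpha$ equal to $e_\alpha\circ f_0$ on $D$. By (\ref{e:j}),
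\begin{equation}\label{e:step1}
v\in D,\ \ f'_\alpha(v)\in R^s\quad\Longrightarrow\quad f'_\alpha(v)=f_\alpha(v)\in\Lambda\times Q .
\end{equation}
In particular $f'_\alpha(D^-)$ avoids $R^s$ for all $\alpha$, so $f'_1$ satisfies (C2). By (\ref{e:step1}), a map $g$ which satisfies (\ref{e:clean}) for $f'_1$ also does so for $f$. We may therefore assume (C2).

\emph{Step 2: lifting the inverse map.} Let $J(x,y)=(y,-x)$ and
\[
\hat\psi=Jf^{-1}f_0J^{-1}\in\Ham(E).
\]
We have $f_0J^{-1}(X)=R^s$, $J(D^-)=D^+$ and $f(D^-)\cap R^s=\emptyset$. Hence $\hat\psi(\Lambda\times S_b)\subset\Lambda\times U$ for some $b>\frac12$. As $\hat\psi$ is the identity for large $|x|$, its restriction to $\Lambda\times S_b$ lifts to a symplectic embedding $\tilde e$ into $\Lambda\times\widetilde U$.

We claim that outside a compact set $\tilde e$ takes values in $\Lambda\times T$, for some $T$ as in Lemma \ref{l:planar}. If $\Lambda$ is not compact, then $\hat\psi$ is the identity on a connected subset of $\Lambda\times S_b$ with compact complement, and the claim holds with $T$ of type (a).

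Let $\Lambda$ be closed. Consider the intersection number of the curve $t\mapsto\hat\psi(\theta,t,0)$ with $\Lambda\times\{0\}\times[-1,1]$. Applying $fJ^{-1}$ turns it into the intersection number of the line $\{\varphi(\theta)\}\times\{0\}\times\R$ with $f(\Pi)$, where $\Pi=\Lambda\times[-1,1]\times\{0\}$. This depends only on the components $(\theta',x')$ of $f|_\Pi$, up to homotopies with $x'\neq0$ on $\partial\Pi$. By (C2), and since $f$ is isotopic to $f_0$, it is the same as for $f_0$. So the planar projection of the curve crosses $Q$ algebraically once from left to right. Its lift crosses each lift of $Q$ algebraically $0$ or $\pm1$ times, and these numbers add up to $1$. Some $\widetilde Q$ thus has the initial end of the lifted strip on its left and the final end on its right. This gives $T$ of type (b).

\emph{Step 3: conclusion.} Choose a compact $K$ such that $\tilde e$ takes values in $\Lambda\times(K\cup T)$, and take $j$ from Lemma \ref{l:planar}. Then $e=j\circ\tilde e$ satisfies the assumptions of Lemma \ref{l:torus}. By (\ref{e:j}), the resulting map $\Psi$ satisfies
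\[
z\in X,\ \ \Psi(z)\in R^s\quad\Longrightarrow\quad\Psi(z)=e(z)=\hat\psi(z)\in D .
\]
Put $g=f_0J^{-1}\Psi^{-1}J$, which is a Hamiltonian perturbation of $f_0$. Let $v\in R^u$ and $w=g(v)\in R^s$. Then $z=Jf_0^{-1}(w)$ lies in $X$, and $\Psi(z)=Jv\in R^s$. Hence $Jv=\hat\psi(z)=Jf^{-1}(w)\in D$. This means that $v\in D$ and $w=f(v)$. Finally $w\in D$ by (\ref{e:ineq}).
\end{proof}

\section{Proof of Theorem \ref{t:model}}\label{s:model}

\begin{proof}
We have $f(D^-)\cap D=f(D)\cap D^+=\emptyset$, and $f=f_0$ outside a compact set. So there is $r_0<1$ such that
\begin{equation}\label{e:margin}
v,f(v)\in D\quad\Longrightarrow\quad|x(v)|<r_0,\quad|y(f(v))|<r_0 .
\end{equation}
Let $a(s)=s\beta(s)$, where $\beta$ is an even cutoff, nonincreasing in $|s|$, equal to $1$ on $[-r_0,r_0]$ and supported in $[-1,1]$. Then $0\le sa(s)\le s^2$ and $a'\le1$. The Hamiltonian $xy-a(x)a(y)$ generates the flow
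\[
\dot x=x-a(x)a'(y),\qquad\dot y=-y+a'(x)a(y).
\]
Along this flow $|x|$ does not decrease and $|y|$ does not increase. It is stationary on $[-r_0,r_0]^2$ and linear outside $[-1,1]^2$.

Take $g$ from Proposition \ref{p:clean}. Choose $R>1$ so that $g(v)=f_0(v)$ unless both $v$ and $g(v)$ lie in $\Lambda\times(-R,R)^2$. Let $\Phi$ be the time-$T$ map of the flow, with $e^T>R$.

Let $(v_n)$ be a bounded orbit of $G=\Phi\circ g$, and put $w_n=g(v_n)$. If $|x(w_n)|>1$ for some $n$, then $|x(v_{n+1})|>R$, and from then on $|x|$ grows geometrically. Similarly, if $|y(v_n)|>1$, then $|y(w_{n-1})|>R$ and the orbit is unbounded in the past. Thus $v_n\in R^u$ and $w_n\in R^s$ for all $n$. By (\ref{e:clean}), $v_n\in D$ and $w_n=f(v_n)\in D$. Now (\ref{e:margin}) gives
\[
|y(w_n)|<r_0,\qquad|x(w_n)|\le|x(v_{n+1})|<r_0 .
\]
So $\Phi$ is the identity near $w_n$, and $v_{n+1}=w_n$ is an interior point of $D$. Points $v$ close to $v_n$ therefore satisfy $v\in R^u$ and $g(v)\in R^s$, and for them $G(v)=g(v)=f(v)$.
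\end{proof}

\section{Proof of Theorem \ref{t:arnold}}\label{s:arnold}

For closed $\Lambda$ and $\varphi=\id$, the map $G$ of Theorem \ref{t:model} has the form $\psi\circ h_\lambda$ with $\psi\in\Ham(E)$ and $\lambda=2e^T$. It is thus enough to prove the following.

\begin{proposition}\label{p:global}
Let $\Lambda$ be closed, $\psi\in\Ham(E)$ and $\lambda>1$. Then statements (i)--(iii) of Theorem \ref{t:arnold} hold for $G=\psi\circ h_\lambda$, with $E$ in place of $D$.
\end{proposition}

\begin{proof}
The map $G$ is generated by a one-periodic Hamiltonian $H=\nu xy+P_t$, where $\nu=\log\lambda$ and $P$ is supported over the interior of a square $B=[-R,R]^2$. A trajectory that meets $\Lambda\times B$ stays over $\lambda B$ for one unit of time, and every one-periodic orbit meets $\Lambda\times B$. We shall place many copies of $H$ in a closed manifold.

Let $\Sigma$ be a closed oriented surface of genus $\gamma\ge1$. Take a Morse function $F:\Sigma\to[-1,1]$ with one minimum $-1$, one maximum $1$, and $2\gamma$ saddles, all on the level $0$. Choose an area form $\sigma$ and charts at the saddles in which $F=\nu xy$ and $\sigma=dx\wedge dy$. By enlarging $\sigma$ away from the saddles, we make the periods of all nonconstant periodic orbits of $F$ larger than $2$. Replacing $(\sigma,F)$ by $(L\sigma,LF)$ leaves the flow unchanged and dilates the charts by $\sqrt L$. For large $L$, each chart contains the square $2\lambda B$, and this square lies in $\{|F|<\frac12\}$.

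Fix a Morse function $w$ on $\Lambda$, with $n_0$ critical points. Let $\beta$ vanish on $[-\frac12,\frac12]$ and equal $1$ near $\pm1$. On $(\Lambda\times\Sigma,\omega+L\sigma)$ consider
\[
\widehat H=LF+\sum_{i=1}^{2\gamma}P^{(i)}_t+\epsilon\,\beta(F)\,w ,
\]
where $P^{(i)}$ is the copy of $P$ in the $i$-th chart and $\epsilon>0$ is small. The one-periodic orbits that pass over a copy of $B$ form $2\gamma$ copies of the orbits of $H$. Nondegeneracy and contractibility are preserved, and in the aspherical case so are actions and indices. Along any other orbit $F$ and $w$ are constant, and the $\Sigma$ component follows the flow of $F$ at a speed close to $1$. So the remaining one-periodic orbits lie over the two extrema. There are exactly $2n_0$ of them. They are constant and nondegenerate, with actions $\pm L+O(\epsilon)$.

(i) Suppose that $G$ has $N\ge0$ fixed points, all nondegenerate. By (F1),
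\[
2\gamma N+2n_0\ge(2\gamma+2)\dim H_*(\Lambda;\mathbb Q).
\]
Letting $\gamma\to\infty$ gives $N\ge\dim H_*(\Lambda;\mathbb Q)$. In particular $G$ cannot be free of fixed points.

(ii) We may assume that $G$ has finitely many fixed points. Take $\gamma=1$ and $0\ne\ell\in H_1(\Sigma;\Z_2)$. For $0\ne a\in H_*(\Lambda;\Z_2)$ and $0<s\le1$, the number $c(a\times\ell,sLF)$ belongs to $\{0,\pm sL\}$. It is continuous in $s$, and for small $s$ it is the minimax value $0$. So it vanishes for $s=1$, and
\[
|c(a\times\ell,\widehat H)|\le\sup|P|+1 .
\]
For large $L$ this invariant is therefore the action of an orbit of $H$. Let $u_1\cdots u_l\neq0$ be a product of classes of positive degree, with $l=\mathrm{cl}(\Lambda)$. By (F4), the classes $a=(u_1\cdots u_i)\cap[\Lambda]$, $0\le i\le l$, give $l+1$ different actions, and so $l+1$ different fixed points.

(iii) Here $d=m+1$ and $\dim H_{2m+1}(\Lambda\times\Sigma;\Z_2)\geq2\gamma$. Taking $\gamma>n_0$ in (F2), we see that every nondegenerate Hamiltonian of the form $\nu xy+P_t$ has a contractible orbit of index $m$.

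Let $n$ be a large prime, and suppose that $G^n$ has the same fixed points as $G$. These are finite in number. So for large $n$ they are nondegenerate for $G^n$, and an iterated orbit is contractible only if the simple one is. The preceding paragraph, applied to $n\nu xy+nP_{nt}$, gives a contractible orbit of $H$ whose $n$-th iterate has index $m$. Let $\Delta$ be the mean index of this orbit of $H$, and let $A$ be the derivative of $G^n$ along it.

By (F3), $\det(I-A)<0$, so $A$ has a real eigenvalue larger than $1$. After splitting off the hyperbolic part of $A$, we are left with a symplectic space of dimension at most $2m$. Hence (F3) gives $|m-n\Delta|<m$, that is, $0<\Delta<2m/n$. As there are finitely many values of $\Delta$, this is impossible for large $n$.
\end{proof}

The last argument is that of Salamon and Zehnder \cite{SZ}. The parity of the index compensates for the one additional degree of freedom.

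\section{Proof of Theorem \ref{t:twist}}\label{s:twist}

\begin{proof}
Take $G$ from Theorem \ref{t:model}. We first check that $G$ and $f$ have the same displacement along bounded orbits of $G$. In the proof of Proposition \ref{p:clean} we twice replaced an element of $\Ham(E)$ by another one. The $\Lambda$ component was left unchanged on $f_0(D)$ the first time, and on $X\cap\{x\le L\}$ the second time. These sets contain all the points that matter for (\ref{e:clean}). They are connected and unbounded in $p$, so the lifted $q$ components also agree on them.

We now use Chaperon's broken geodesics \cite{Cha}. Write $a=(q,x)$ and $b=(p,y)$. The lift of $G^n$, followed by $q\mapsto q-\ell$, is a composition of finitely many maps $(a,b)\mapsto(a',b')$ of the form
\[
a'-a=\partial_bS_i(a',b),\qquad b'-b=-\partial_{a'}S_i(a',b).
\]
For the linear factors $\varphi$ and $h_\lambda$, the function $S_i$ is $\frac12\langle Ap,p\rangle$ or $(1-1/\lambda)x'y$. For the translation it is $-\langle\ell,p\rangle$. The other factors belong to $\Ham(E)$ or $\Ham(\R^2)$. We split them into $C^1$ small maps, whose functions $S_i$ are periodic in $q$ and have bounded gradient.

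Fixed points of the composition correspond to critical points of the cyclic sum
\[
\mathcal A=\sum_i\bigl(\langle a_i-a_{i+1},b_i\rangle+S_i(a_{i+1},b_i)\bigr).
\]
Omitting the $S_i$ with bounded gradient leaves a quadratic form. Its kernel corresponds to the fixed vectors of the linear map $\varphi^n\times h_{2e^T}^n$, so it consists of the simultaneous translations of all the $q_i$. Thus $\mathcal A$ descends to some $\T^m\times\R^N$, where it is a nondegenerate quadratic form on $\R^N$ plus a function with bounded gradient. Such a function has at least $m+1$ critical points \cite{CZ,Cha}. This proves the first claim.

Given $\rho\in\R^m$, take periodic orbits with $\ell/n\to\rho$. For large $C$ the set $\{|p|\le C\}$ is invariant under $f$, and an orbit outside it has constant $p$ and rotation vector $Ap$. So these orbits lie in a compact set. Any weak limit of the invariant measures on them has rotation vector $\rho$.
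\end{proof}

\section{Branches and their relations}\label{s:branch}

From now on $\Lambda$ is closed. We describe the dynamics of $\psi\circ h_\lambda$ in the limit $\lambda\to\infty$. For a Hamiltonian isotopy $\psi_t$ of $E$, consider the compact set
\[
Z=\{(t,\theta,s)\in[0,1]\times\Lambda\times\R:\ x(\psi_t(\theta,s,0))=0\}.
\]
A \emph{branch} is an open and closed subset $B\subset Z$ containing $\{0\}\times\Lambda\times\{0\}$. It is \emph{full} if $B=Z$. Its \emph{relation} is the compact set
\[
\mathcal R(B)=\{(\theta,\pi\psi_1(\theta,s,0)):\ (1,\theta,s)\in B\}\subset\Lambda\times\Lambda .
\]

Suppose that the isotopy is supported in $\{|x|,|y|\le C\}$, and let $\lambda>1$. A point with $|x|>C/\lambda$ escapes under forward iteration of $\psi_th_\lambda$, and a point with $|y|>C$ escapes backwards. Hence
\begin{equation}\label{e:bdd}
\text{bounded orbits of $\psi_th_\lambda$ lie in }\{|x|\le C/\lambda,\ |y|\le C\}.
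\end{equation}
It follows that, for points $(\theta,x,y)$ on these orbits, $(t,\theta,\lambda x)$ tends uniformly to $Z$ as $\lambda\to\infty$.

\begin{lemma}\label{l:comp}
Let $B^1,B^2$ be branches of isotopies $\psi^1_t,\psi^2_t$. Every neighbourhood of the composed relation $\mathcal R(B^2)\circ\mathcal R(B^1)$ contains the relation of a branch. If $B^1$ and $B^2$ are full, this branch can be taken full.
\end{lemma}

\begin{proof}
Let both isotopies be supported in $\{|x|,|y|\le C\}$, and let $Z^1,Z^2$ be their zero sets. Put $\psi_t=\psi_t^2h_\lambda\psi_t^1h_\lambda^{-1}$ with $\lambda>1$. Writing $\psi^1_t(\theta,s,0)=(\theta',x',y')$, we have
\[
\psi_t(\theta,\lambda s,0)=\psi^2_t(\theta',\lambda x',y'/\lambda).
\]
If $(t,\theta,\lambda s)\in Z$, then $|\lambda x'|\le C$, and hence $|s|,|y'|\le C$. So the points $z^1=(t,\theta,s)$ and $z^2=(t,\theta',\lambda x')$ range over a fixed compact set. As $\lambda\to\infty$, every limit of $(z^1,z^2)$ lies in $Z^1\times Z^2$.

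Choose disjoint open neighbourhoods $N^i$ of $B^i$ and $\hat N^i$ of $Z^i\setminus B^i$, with $\hat N^i=\emptyset$ if $B^i$ is full. For large $\lambda$ we have $z^i\in N^i\cup\hat N^i$ on all of $Z$. The conditions $z^1\in N^1$, $z^2\in N^2$ then define a branch, which is full if both $B^i$ are. On this branch all limits of $(z^1,z^2)$ lie in $B^1\times B^2$. So all limit points of its relation lie in $\mathcal R(B^2)\circ\mathcal R(B^1)$.
\end{proof}

By induction, the lemma holds for any finite composition. Let $\mathcal G(\Lambda)$ be the set of homeomorphisms $\eta$ of $\Lambda$ such that every neighbourhood of the graph of $\eta$ contains the relation of a branch. Define $\mathcal G_0(\Lambda)$ in the same way, using only full branches. Both sets are closed in the homeomorphism group under uniform convergence. By Lemma \ref{l:comp}, both are closed under composition.

\section{Proof of Theorem \ref{t:rigid}}\label{s:rigid}

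\begin{lemma}\label{l:group}
The set $\mathcal G_0(\Lambda)$ is a group. It contains $\Ham(\Lambda)$ and all $1$-realizable diffeomorphisms, and each of its elements has a fixed point.
\end{lemma}

\begin{proof}
Let $J$ be the rotation of $\R^2$ by a right angle. The full relation of $J\psi_t^{-1}J^{-1}$ is the inverse of that of $\psi_t$, so $\mathcal G_0(\Lambda)$ is a group.

Let $f$ be a Hamiltonian covering that satisfies (\ref{e:shadow}), and let $g=\psi\circ h_2$ be given by Proposition \ref{p:clean}. By (\ref{e:clean}), the full relation of $\psi$ consists of pairs $(\pi v,\pi f(v))$ with $v,f(v)\in D$. So $\mathcal G_0(\Lambda)$ contains the $1$-realizable diffeomorphisms, and these include $\Ham(\Lambda)$.

Finally, for $\psi\in\Ham(E)$ and $\lambda>1$, the map $\psi h_\lambda$ has a fixed point by Proposition \ref{p:global}. Using (\ref{e:bdd}) and letting $\lambda\to\infty$, we find a solution of $\psi(\theta,s,0)=(\theta,0,y)$. Thus every full relation meets the diagonal, and so does the graph of every element of $\mathcal G_0(\Lambda)$.
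\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
Let $\eta$ be $1$-realizable, and suppose that $\omega'=\eta^*\omega\neq\omega$. Write $X'$ for Hamiltonian vector fields with respect to $\omega'$. There are functions $F_1,F_2$ on $\Lambda$ such that, with $Y=X_{F_1}-X'_{F_1}$, the function $u=dF_2(Y)$ is not identically zero. As $\Ham(\Lambda)$ acts transitively, there are $\chi_1,\dots,\chi_N\in\Ham(\Lambda)$ such that the functions $u\circ\chi_i$ have no common zero.

Let $M=\Lambda\times(\R/2\pi\Z)^{2N}$, with canonical coordinates $q_i,p_i$ on the torus. Taking products of isotopies with the identity shows that $\eta\times\id\in\mathcal G_0(M)$. Let $\mathfrak g$ be the set of smooth vector fields on $M$ whose flows lie in $\mathcal G_0(M)$. Since this is a closed group, the product and commutator formulas for flows show that $\mathfrak g$ is a Lie algebra. It contains all Hamiltonian fields, and it is invariant under $\Ham(M)$ and $\eta\times\id$. It therefore also contains the Hamiltonian fields of $\omega'+\sum dq_i\wedge dp_i$.

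Let $a,b$ be functions of $p_i$. The difference of the two Hamiltonian fields of $aF_1$ is $aY$, so $aY\in\mathfrak g$. Since $X_{bF_2}=bX_{F_2}+b'F_2\,\partial_{q_i}$, the algebra $\mathfrak g$ contains
\[
[X_{bF_2},aY]=ab\,[X_{F_2},Y]-ab'u\,\partial_{q_i}.
\]
Exchanging $a$ with $b$ and subtracting gives $(a'b-ab')u\,\partial_{q_i}\in\mathfrak g$. For $a=\sin p_i$ and $b=\cos p_i$ this field is $u\,\partial_{q_i}$. Conjugating by $\chi_i\times\id$ and adding, we obtain
\[
\sum_{i=1}^N(u\circ\chi_i)\,\partial_{q_i}\in\mathfrak g .
\]
For a small positive time, the flow of this field is a nontrivial translation on each torus fibre. It has no fixed point, which contradicts Lemma \ref{l:group} for $M$.
\end{proof}

\section{Proof of Theorem \ref{t:flex}}\label{s:flex}

We show that branches which are not full obey no symplectic constraint. The reason is that along a sufficiently folded hypersurface of $\Lambda\times\R$, a form $\xi\,d\zeta$ on $\Lambda$ is close to an exact one.

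\begin{lemma}\label{l:fold}
Let $\xi,\zeta\in C^\infty(\Lambda)$ and $\epsilon>0$. There are smooth functions $w$ and $K$ of $(\theta,u)\in\Lambda\times\R$, with $K$ compactly supported, such that:
\begin{enumerate}
\item[(a)] $uw>0$ for $|u|\ge1$;
\item[(b)] near $\{w=0\}$ we have $\partial_uK=0$ and $|X_{K(\cdot,u)}-\xi X_\zeta|<\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the cylinder $\T\times\R\ni(p,u)$ let $w_0=u-\frac12\sin2\pi(p-Lu)$, with $L$ large. Its zero set is the embedded circle
\[
s\mapsto\bigl(s+\tfrac L2\sin2\pi s,\ \tfrac12\sin2\pi s\bigr),\qquad s\in\T,
\]
on which $\oint dp=1$. Along the arc $\frac38\le s\le\frac58$ the coordinate $p$ has negative derivative and decreases by $L/\sqrt2-\frac14$. So there is a smooth function $e$ on the circle, supported inside this arc, with $|e|=O(1/L)$ and $\oint(1+e)\,dp=0$.

Extend $e$ to a thin annulus around the circle, as a function of the lifted coordinate $p$ near the arc and by zero elsewhere. The form $(1+e)\,dp$ is closed on the annulus and has zero period. Hence it equals $dK_0$ near the circle, for some compactly supported function $K_0$ on the cylinder. Put
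\[
w(\theta,u)=w_0(\zeta(\theta)/\delta,u),\qquad K(\theta,u)=\delta\,\xi(\theta)\,K_0(\zeta(\theta)/\delta,u).
\]
Near $\{w=0\}$ we have $\partial_uK=0$ and $X_{K(\cdot,u)}=(1+e)\xi X_\zeta+\delta K_0X_\xi$. Choose first $L$ large and then $\delta$ small.
\end{proof}

\begin{proposition}\label{p:all}
The set $\mathcal G(\Lambda)$ contains every diffeomorphism isotopic to the identity.
\end{proposition}

\begin{proof}
Every vector field on $\Lambda$ is a finite sum of fields $\xi X_\zeta$. So every diffeomorphism isotopic to the identity is a uniform limit of compositions of time-one maps of such fields. It is enough to treat the flow $\phi^t$ of one field $\xi X_\zeta$. Fix $\epsilon>0$ and take $w,K$ from Lemma \ref{l:fold}. Let $N\subset\Lambda\times(-1,1)$ be a compact neighbourhood of $\{w=0\}$ near which (b) holds.

We use Hamiltonians $H(\theta,u)$, where $u=x+y$, with compact support in $u$. They preserve $u$, and they give
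\[
\dot\theta=X_{H(\cdot,u)},\qquad\dot x=\partial_uH .
\]
We only follow the points $(\theta,s,0)$, for which $u=s$. Those that move stay in a compact set, so $H$ can be cut off to have compact support in $E$. Let $\tau>0$ be small and $\kappa=\tau^2$. We concatenate three flows, each for unit time, and reparametrize the result to a smooth isotopy on $[0,1]$. Below, $(\theta,u)$ denotes the initial point.

The first Hamiltonian depends only on $u$, and $H'(u)=-(1-\kappa)u\beta(u)$, where $\beta$ is an even cutoff equal to $1$ on $[-1,1]$. It does not move $\theta$. For $|u|\leq1$ it changes $x$ from $u$ to $\kappa u$, through positive multiples of $u$.

The second is $\kappa W$, where $\partial_uW=w-u$ for $|u|\le1$. It moves $\theta$ by $O(\kappa)$. For $|u|\le1$, after time $t$,
\[
x=\kappa\bigl((1-t)u+tw(\theta,u)\bigr)+O(\kappa^2).
\]
So for small $\tau$ the function $x$ has no zeros on $\{|u|=1\}$ during the first two stages. At the end of the second stage, its zeros in $\{|u|\le1\}$ lie in the interior of $N$.

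The third is $\tau K$. For small $\tau$, a trajectory with $(\theta,u)\in N$ stays in the region where $\partial_uK=0$. Its $x$ coordinate is therefore constant during this stage.

Let $B$ consist of the zeros of $x$ with $|u|<1$ during the first two stages, and of those with $(\theta,u)\in N$ during the third. The two descriptions agree at the common time. Moreover $x\ne0$ on $\{|u|=1\}$ during the first two stages, and on $\partial N$ during the third. Hence $B$ is a branch. By (b), for small $\tau$,
\[
\mathrm{dist}(\theta',\phi^\tau(\theta))\le\epsilon\tau+O(\tau^2)\le2\epsilon\tau\qquad\text{for all }(\theta,\theta')\in\mathcal R(B).
\]

Take $\tau=1/n$. By Gronwall's inequality, the $n$-fold composition of $\mathcal R(B)$ lies within $C\epsilon$ of the graph of $\phi^1$, where $C$ depends only on the field $\xi X_\zeta$. Since $\epsilon$ was arbitrary, Lemma \ref{l:comp} gives $\phi^1\in\mathcal G(\Lambda)$.
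\end{proof}

The third stage may create further zeros between the folds. A second unstable direction lets us push them out of the block.

\begin{proof}[Proof of Theorem \ref{t:flex}]
Let $O=\{(\theta,\theta'):\mathrm{dist}(\theta',\eta(\theta))<\varepsilon\}$. By Proposition \ref{p:all}, some isotopy $\psi_t$ has a branch $B$ with $\mathcal R(B)\subset O$. Conjugation by $h_\lambda$ rescales $s$ and does not change the relation, so we may assume that $|s|\le\frac12$ on $Z$. Choose $C>2$ so that $|y(\psi_t(\theta,s,0))|<C$ on $Z$.

(i) Write $E_k=E\times\R^{2k-2}$, with $z=(\theta,x_1,y_1)\in E$. The set $Z\setminus B$ is compact and does not meet $\{t=0\}$. So there is a smooth compactly supported function $c_t(z)$ such that $c_0=0$ and $c_t(\theta,s,0)$ equals $0$ on $B$ and $2$ on $Z\setminus B$. Let $\sigma_t$ be the time-one map of the Hamiltonian $c_t(z)y_2$, with $t$ frozen. On $\{y_2=0\}$ it adds $c_t(z)$ to $x_2$ and changes nothing else. Put
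\[
\Theta_t=(\psi_t\times\id)\circ\sigma_t .
\]
This family starts at the identity and is generated by a Hamiltonian, which we cut off outside a large compact set.

Consider a point $v=(\theta,x,0)$ with $|x|\le1$. We have $x(\Theta_tv)=0$ exactly when
\[
(t,\theta,x_1)\in Z,\qquad x_2=-c_t(\theta,x_1,0),\qquad x_i=0\ \text{ for }i\geq3.
\]
As $|x_2|\le1$, this forces $(t,\theta,x_1)\in B$ and $x_2=0$. By compactness, the following holds for all small $\rho>0$. If $|x(v)|\le1$, $|y(v)|\le\rho$ and $|x(\Theta_tv)|\le\rho$, then
\begin{equation}\label{e:final}
|x(v)|<1,\qquad|y(\Theta_tv)|<C,\qquad\text{and}\quad(\pi v,\pi\Theta_tv)\in O\ \text{ if }t=1 .
\end{equation}

Let $r=\sqrt\rho$, and define
\[
F_t=h_{C/r}\circ\Theta_t\circ h_{1/r}.
\]
The map $h_{1/r}$ takes $D(r)$ onto $\{|x|\le1,\ |y|\le\rho\}$. So by (\ref{e:final}) every $F_t$ satisfies (\ref{e:ineq}) on $D(r)$, and $F_1$ satisfies (\ref{e:shadow}). Finally, $F_0=h_{C/\rho}$ is joined to $h_2$ by the maps $h_\lambda$, $\lambda\geq2$, which also satisfy (\ref{e:ineq}). By Lemma \ref{l:ext}, the whole path agrees on $D(r)$ with a family as in (C1). Its last map satisfies (C2) as well, the required homotopy being given by the path.

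(ii) Let $\mathcal K$ be the set of pairs $(t,v)$ such that $v$ has a bounded orbit under $\psi_th_\lambda$. By (\ref{e:bdd}), it is a compact isolated invariant set. For large $\lambda$ it is the disjoint union of two compact sets $\mathcal K'$ and $\mathcal K''$, on which $(t,\theta,\lambda x)$ is close to $B$ and to $Z\setminus B$ respectively. Let $\mathcal S$ be the maximal invariant subset of $\mathcal K'$. It is isolated by any compact neighbourhood of $\mathcal K'$ disjoint from $\mathcal K''$. Its slice at $t=0$ is $\Lambda\times\{0\}$. For large $\lambda$, (\ref{e:shadow}) holds on its slice at $t=1$, because $\mathcal R(B)\subset O$. As in (i), we precede this family by the linear path from $h_2$ to $h_\lambda$ and cut off outside a large compact set.
\end{proof}

\section{Proof of Lemma \ref{l:nhim}}\label{s:nhim}

\begin{proof}
The rate conditions and the invariance of the symplectic form $\Omega$ imply that $E^u$ and $E^s$ are isotropic and $\Omega$-orthogonal to $T\Lambda$. So $\Lambda$ is symplectic, its symplectic normal bundle is $E^u\oplus E^s$, and both summands are line bundles. Using an adapted norm and the orientation, choose a continuous section $e^u$ of $E^u$ with $dF\,e^u(\theta)=a(\theta)e^u(F\theta)$ and $a>1$. Define $e^s\in E^s$ by $\Omega(e^u,e^s)=1$. Approximate $(e^u,e^s)$ by a smooth symplectic frame.

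The symplectic neighbourhood theorem \cite[chapter 3]{MS} gives coordinates $(\theta,z)\in E$ inducing this frame. In them
\[
F(\theta,z)=\bigl(\varphi(\theta)+O(|z|^2),\ A(\theta)z+O(|z|^2)\bigr),
\]
where $A$ is as close as we wish to $\mathrm{diag}(a,1/a)$. The inequalities and the sign condition of (C2) follow for small $r$.

The germ $F\circ f_0^{-1}$ fixes $\Lambda$ pointwise, and its normal derivative is null-homotopic as a map $\Lambda\to SL(2,\R)$. By uniqueness of tubular neighbourhoods, it is joined to the identity by germs that fix $\Lambda$ and have symplectic derivative along $\Lambda$. Moser's argument, with the parameter of this path, makes these germs symplectic without changing the two ends. The closed one-forms that generate the resulting isotopy vanish on $\Lambda$, so they are exact near $\Lambda$. By Lemma \ref{l:ext}, $F$ agrees on a small $D(r)$ with a Hamiltonian perturbation of $f_0$.
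\end{proof}

\end{document}
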